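# Athermality without delay: adaptive reversibility and the second-order cost of forming quantum processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resource theory of channel athermality is known to be reversible when all copies of a channel are formed in parallel. We prove that it remains reversible when each output must be delivered before the next, adaptively chosen, input arrives. The adaptive formation rate of every finite-dimensional channel is $\beta/2$ times its free energy. For an open dense set of channels we also determine the exact $\sqrt n$ correction, which is Gaussian. Both results rest on a one-shot theorem for arbitrary multi-time processes: causal formation is controlled by adaptive hypothesis testing, up to a dimension-independent $\ln n$ term and an optimal change of the error parameter. The same theorem gives a causal asymptotic equipartition property for every pair of channels whose second member satisfies a Doeblin condition.

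## I. Introduction

A gate inside a running device has to return an output before it receives its next input, and that input may depend on all earlier outputs. A thermodynamic price for a channel should remain valid under this kind of use.

Badhani, Dhanuja and Das [1] developed a resource theory whose free object is the absolutely thermal channel $\mathcal T(X)=\operatorname{tr}[X]\gamma$, with $\gamma$ the thermal state at inverse temperature $\beta$. Their central quantity is the free energy $F^\beta[\mathcal N]=\beta^{-1}D[\mathcal N\|\mathcal T]$. Using [2,3], they showed that the rates of parallel distillation, adaptive distillation and parallel formation all equal $\frac12D[\mathcal N\|\mathcal T]$. They also defined an adaptive formation rate, but only bounded it from below. The same gap appears in the theory of Wang and Wilde [4], which determines the sequential distillation rate and the zero-error sequential cost, but not the approximate sequential cost.

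Recent work has settled the strong converse for channel discrimination, including adaptive strategies, and equipartition under smoothing by trace-nonincreasing maps [5–7]. Normalization is a separate difficulty. Gour [8] showed that trace-preserving equipartition fails for general pairs of channels, although the missing trace can be restored when the reference is a replacer. A trace-preserving version for suitable families of free channels is proved in [9]. These normalized approximations act jointly on all $n$ inputs, so an early output may depend on a late input. They cannot be run in real time. Free energies of higher-order maps are studied from a different angle in [10].

### A. Main Results

Write $D=D[\mathcal N\|\mathcal T]$, and let $\Phi$ be the standard normal distribution function.

1. For any $n$-step process, the max-relative entropy smoothed over *causal, normalized* processes is at most an adaptive hypothesis-testing relative entropy plus $\ln n$ (Theorem 1).
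2. For every channel, adaptive formation of $n$ uses costs $nD/2+O(\sqrt n)$ (Theorem 2). Athermality is therefore reversible under adaptive uses.
3. For an open dense set of channels, the cost at error $\varepsilon$ is $\frac12[nD+\sqrt{nv}\,\Phi^{-1}(1-\varepsilon^2)]+o(\sqrt n)$, with a single-letter variance $v$ (Theorem 3).
4. Outside this set, adaptive formation can exceed parallel formation by order $\sqrt n$ (Proposition 2).

| Quantity | Previously | This work |
|---|---|---|
| Adaptive formation rate | between $D/2$ and the zero-error rate [1,4] | $D/2$ |
| Its $\sqrt n$ term | undetermined | exact for generic channels |
| Normalized smoothing versus testing | one step [8] | any number of steps |
| Sequential cost, Doeblin reference | zero error only [4] | every error in $(0,1)$ |

*Table I. Comparison with earlier results.*

### B. Outline

Section II fixes notation. Section III proves the one-shot theorem, and Section IV applies it to athermality. Section V lists what remains open. The longer proofs are in the Appendix.

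## II. Preliminaries

Inputs and outputs are finite dimensional, $\gamma$ has full rank, and logarithms are natural. The Choi operator of a map $\mathcal N$ is $\Gamma^{\mathcal N}$. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$, and $D_\alpha$ is the sandwiched Rényi divergence. Channel divergences are maximized over inputs with a reference system.

*Processes.*— An $n$-step process receives $A_k'$ and returns $A_k$ in step $k$, and may keep a quantum memory. We identify it with its Choi operator $P$ on $H_n=\bigotimes_kA_k'A_k$. Processes are characterized [11,12] by the existence of positive operators $P_n=P,\ P_{n-1},\dots,P_0=1$ with
$$\operatorname{tr}_{A_k}P_k=P_{k-1}\otimes\mathbb 1_{A'_k}.\tag{1}$$
Sequential uses of a channel form the process $\mathcal N^{(n)}=(\Gamma^{\mathcal N})^{\otimes n}$. In particular, $\mathcal T^{(n)}=(\mathbb 1\otimes\gamma)^{\otimes n}$.

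*Strategies.*— Adaptive strategies correspond to a compact convex set $\Omega$ of positive operators on $H_n$, which contains a multiple of the identity. Implemented isometrically, the strategy $\omega$ ends in the state $P^\omega=\omega^{1/2}P\omega^{1/2}$, up to an isometry. A *test* is an operator $\Theta$ with $0\le\Theta\le\omega$ for some $\omega\in\Omega$. It accepts $P$ with probability $\operatorname{tr}\Theta P$. For $X\ge0$, Gutoski and Watrous [12] proved that
$$\max_{\omega\in\Omega}\operatorname{tr}\omega X=\min\{t:\ X\le tY\text{ for a process }Y\}.\tag{2}$$

*Divergences.*— For processes $P,\tilde P,G$, define
$$d(P,\tilde P)=\max_{\omega}\sqrt{1-F(P^\omega,\tilde P^\omega)},$$
$$D_H^\delta[P\|G]=-\ln\min_\Theta\{\operatorname{tr}\Theta G:\ \operatorname{tr}\Theta P\ge1-\delta\},$$
$$D_\infty^\varepsilon[P\|G]=\inf\{\ln\lambda:\ \tilde P\le\lambda G,\ \tilde P\text{ a process},\ d(P,\tilde P)\le\varepsilon\},$$
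$$E_\lambda[P\|G]=\max_\Theta\operatorname{tr}\Theta(P-\lambda G)=\max_\omega\operatorname{tr}(P^\omega-\lambda G^\omega)_+ .$$
An *amplitude* is an operator $W$ from an environment to $H_n$. It purifies $WW^\dagger$. We use the norm $\|W\|_\Omega=\max_\omega\|\omega^{1/2}W\|_2$.

## III. Causal smoothing

In this section $G=\mathcal G^{(n)}$, where the channel $\mathcal G$ satisfies the Doeblin condition
$$\mathbb 1\otimes\tau\le\kappa\,\Gamma^{\mathcal G}\quad\text{for some state }\tau\text{ and some }\kappa\ge1.\tag{3}$$
For $\mathcal G=\mathcal T$ it holds with $\kappa=1$.

The first lemma gives an approximation that need not be causal or normalized. It is the multi-step form of an argument in [5,6,8].

**Lemma 1.** If $P=VV^\dagger$ and $\lambda>0$, there is an amplitude $W$ with $WW^\dagger\le\lambda G$ and $\|V-W\|_\Omega^2\le E_\lambda[P\|G]$.

*Proof.* We may take the environment finite dimensional. The function $\|\omega^{1/2}(V-W)\|_2^2$ is convex in $W$ and linear in $\omega$, and both range over compact convex sets. By the minimax theorem and continuity, it suffices to find $W$ for each fixed invertible $\omega$.

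Put $\Delta=(P^\omega-\lambda G^\omega)_+$, so that $P^\omega\le\lambda G^\omega+\Delta$. Douglas' factorization lemma gives contractions $C_1,C_2$ with
$$\omega^{1/2}V=(\lambda G^\omega)^{1/2}C_1+\Delta^{1/2}C_2.$$
Then $W=\omega^{-1/2}(\lambda G^\omega)^{1/2}C_1$ satisfies $WW^\dagger\le\lambda G$ and $\|\omega^{1/2}(V-W)\|_2^2\le\operatorname{tr}\Delta$. ∎

Classically, one would restore causality by stopping when the likelihood ratio first becomes too large. We replace this stopping time by the parallel sum of Anderson and Duffin [13],
$$\langle x|A{:}B|x\rangle=\inf_{y+z=x}\big(\langle y|A|y\rangle+\langle z|B|z\rangle\big),\qquad A,B\ge0.$$
It is monotone in both arguments, lies below both, and commutes with tensoring by $\mathbb 1$. It satisfies $(X/a){:}(X/b)=X/(a+b)$. Using the same decomposition $x=y+z$ for every basis vector of a subsystem $C$ shows that
$$\operatorname{tr}_C(A{:}B)\le(\operatorname{tr}_CA){:}(\operatorname{tr}_CB).\tag{4}$$

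**Lemma 2 (Causal completion).** For every $n$-step process $Y$ and every $\mu\ge1$, there is a process $\tilde P$ with
$$Y{:}(\mu G)\ \le\ \tilde P\ \le\ (\kappa n+2)\,\mu G.$$

*Proof.* Let $Z_k=Y_k{:}(\mu G_k)$, where $G_k=(\Gamma^{\mathcal G})^{\otimes k}$. By (1) and (4), the defects
$$\Delta_k=Z_{k-1}\otimes\mathbb 1_{A_k'}-\operatorname{tr}_{A_k}Z_k$$
satisfy $0\le\Delta_k\le\mu G_{k-1}\otimes\mathbb 1$. Define
$$R_0=1-Z_0\in[0,1],\qquad R_k=R_{k-1}\otimes\Gamma^{\mathcal G}+\Delta_k\otimes\tau,\qquad \tilde P_k=Z_k+R_k .$$
Then $\tilde P_0=1$, and
$$\operatorname{tr}_{A_k}\tilde P_k=\operatorname{tr}_{A_k}Z_k+R_{k-1}\otimes\mathbb 1+\Delta_k=\tilde P_{k-1}\otimes\mathbb 1.$$
Thus $\tilde P=\tilde P_n$ is a process, and $\tilde P\ge Z_n$. Condition (3) gives $\Delta_k\otimes\tau\le\kappa\mu G_k$, so $R_k\le(1+k\kappa\mu)G_k$ by induction. Adding $Z_n\le\mu G$ gives the upper bound. ∎

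**Proposition 1.** Let $\lambda\ge1$, $\eta\in(0,1)$ and $E_\lambda[P\|G]\le\eta^2$. Then there is a process $\tilde P$ with
$$d(P,\tilde P)^2\le5\eta,\qquad\tilde P\le(\kappa n+2)\,\frac\lambda\eta\,G.$$

*Proof.* Take $W$ from Lemma 1. Since $\|W\|_\Omega\le1+\eta$, Eq. (2) gives a process $Y$ with $WW^\dagger\le(1+\eta)^2Y$. Apply Lemma 2 with $\mu=\lambda/\eta$. Because $\mu G\ge WW^\dagger/\eta$,
$$\tilde P\ge Y{:}(\mu G)\ge\frac{WW^\dagger}{(1+\eta)^2+\eta}.$$
For every strategy, $|\operatorname{tr}V^\dagger\omega W|\ge1-\eta$. Uhlmann's theorem and monotonicity of the fidelity in the operator order now give
$$F(P^\omega,\tilde P^\omega)\ge\frac{(1-\eta)^2}{(1+\eta)^2+\eta}\ge1-5\eta.\qquad∎$$

**Theorem 1 (Causal smoothing and adaptive testing).** For every $n$-step process $P$, every $\varepsilon\in(0,1)$ and every $\delta\in(0,1-\varepsilon^2)$,
$$D_H^\delta[P\|G]+2\ln c\ \le\ D_\infty^\varepsilon[P\|G]\ \le\ D_H^{1-\varepsilon^4/25}[P\|G]+\ln(\kappa n),\tag{5}$$
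where $c=\sqrt{(1-\delta)(1-\varepsilon^2)}-\varepsilon\sqrt\delta>0$.

*Proof.* Suppose $\tilde P\le\lambda G$ and $d(P,\tilde P)\le\varepsilon$. Consider a test accepting $P$ with probability at least $1-\delta$. By the triangle inequality for the Bures angle, it accepts $\tilde P$ with probability at least $\cos^2(\arcsin\sqrt\delta+\arcsin\varepsilon)=c^2$. It therefore accepts $G$ with probability at least $c^2/\lambda$, which proves the lower bound.

For the upper bound, put $\eta=\varepsilon^2/5$ and $\lambda=\eta^2\exp D_H^{1-\eta^2}[P\|G]$. We may assume $\lambda$ is finite, and the test $\eta^2\omega$ shows that $\lambda\ge1$. If a test has $p=\operatorname{tr}\Theta P\ge\eta^2$, rescaling it by $\eta^2/p$ shows that $\lambda\operatorname{tr}\Theta G\ge p$. Hence $E_\lambda[P\|G]\le\eta^2$. Apply Proposition 1 and use $(\kappa n+2)\eta\le\kappa n$. ∎

## IV. Adaptive resource theory of athermality

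The unit of resource in [1] is the identity channel $\mathrm{id}_m$ in dimension $m$, whose thermal counterpart is the completely depolarizing channel $\mathcal R^\pi$. We make the adaptive tasks explicit, following the sequential setting of [4].

**Definition 1.** A *formation protocol* is a quantum network that calls an $m$-dimensional channel and acts as an $n$-step process. It must turn $\mathcal R^\pi$ into $\mathcal T^{(n)}$. The cost $\mathrm{Cost}^\varepsilon_{\rm ad}(P)$ is the least $\ln m$ for which such a protocol turns $\mathrm{id}_m$ into a process within distance $\varepsilon$ of $P$.

A *distillation protocol* uses an $n$-step process adaptively to implement an $m$-dimensional channel. It must turn $\mathcal T^{(n)}$ into $\mathcal R^\pi$. The yield $\mathrm{Dist}^\varepsilon_{\rm ad}(P)$ is the largest $\ln m$ for which such a protocol turns $P$ into a channel within distance $\varepsilon$ of $\mathrm{id}_m$.

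The next lemma carries over the one-step argument of [1,4].

**Lemma 3.** For $\varepsilon\in(0,1)$,
$$\mathrm{Cost}^\varepsilon_{\rm ad}(P)=\ln\big\lceil e^{\frac12D_\infty^\varepsilon[P\|\mathcal T^{(n)}]}\big\rceil,\qquad \mathrm{Dist}^\varepsilon_{\rm ad}(P)=\ln\big\lfloor e^{\frac12D_H^{\varepsilon^2}[P\|\mathcal T^{(n)}]}\big\rfloor .$$

*Proof.* The case $m=1$ is immediate, so let $m\ge2$. The channel $\mathcal R^\pi$ is the uniform mixture of the $m^2$ Weyl unitaries. Hence any formed process obeys $\tilde P\le m^2\mathcal T^{(n)}$. Conversely, given such a $\tilde P$, send half of a maximally entangled state through the called channel and test for that state. On success, run $\tilde P$. On failure, run the process $(m^2\mathcal T^{(n)}-\tilde P)/(m^2-1)$.

Applied to a distilled channel, the same entanglement test has errors at most $\varepsilon^2$ and exactly $m^{-2}$. Conversely, a test with errors at most $\varepsilon^2$ and $m^{-2}$ can be enlarged to accept $\mathcal T^{(n)}$ with probability exactly $m^{-2}$. Apply the identity upon acceptance, and a uniformly random non-identity Weyl unitary otherwise. ∎

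**Theorem 2 (Adaptive reversibility).** For every channel $\mathcal N$ and every $\varepsilon\in(0,1)$,
$$\mathrm{Cost}^\varepsilon_{\rm ad}(\mathcal N^{(n)})=\frac{n\beta}2F^\beta[\mathcal N]+O(\sqrt n),\qquad \mathrm{Dist}^\varepsilon_{\rm ad}(\mathcal N^{(n)})=\frac{n\beta}2F^\beta[\mathcal N]+O(\sqrt n).$$
Moreover, for all $n$ and all $\alpha>1$,
$$D^\varepsilon_\infty[\mathcal N^{(n)}\|\mathcal T^{(n)}]\le nD_\alpha[\mathcal N\|\mathcal T]+\frac{\alpha+1}{\alpha-1}\ln\frac5{\varepsilon^2}+\ln(n+2).\tag{6}$$

*Proof.* Let a test accept $\mathcal N^{(n)}$ and $\mathcal T^{(n)}$ with probabilities $p$ and $q$. If $p>\lambda q$, then $p\le\lambda^{1-\alpha}p^\alpha q^{1-\alpha}$. Lemma 5 in the Appendix therefore gives
$$E_\lambda\le\lambda^{1-\alpha}e^{(\alpha-1)nD_\alpha[\mathcal N\|\mathcal T]}.$$
Choose $\lambda$ to make the right side equal to $(\varepsilon^2/5)^2$. Proposition 1 gives (6). With $\alpha=1+n^{-1/2}$, Lemma 6 yields $D_\infty^\varepsilon\le nD+O(\sqrt n)$.

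For states and fixed $\delta\in(0,1)$, it is known [14] that
$$D_H^\delta(\rho^{\otimes n}\|\sigma^{\otimes n})=nD(\rho\|\sigma)+\sqrt{n\mathrm V(\rho\|\sigma)}\,\Phi^{-1}(\delta)+O(\ln n),\tag{7}$$
where $\mathrm V(\rho\|\sigma)=\operatorname{tr}\rho(\ln\rho-\ln\sigma)^2-D(\rho\|\sigma)^2$. Repeating an optimal input thus gives $D_H^\delta[\mathcal N^{(n)}\|\mathcal T^{(n)}]\ge nD-O(\sqrt n)$. The lower bound in (5) shows that both divergences equal $nD+O(\sqrt n)$, for all error parameters. Lemma 3 completes the proof. ∎

By (6), the formation error decays exponentially at every rate above $D/2$. At every smaller rate it tends to one.

**Corollary 1.** Let $F^\beta[\mathcal M]>0$ and $\varepsilon\in(0,1)$. Under networks that map thermal processes to thermal processes, the optimal rate of converting uses of $\mathcal N$ into sequential uses of $\mathcal M$ is $F^\beta[\mathcal N]/F^\beta[\mathcal M]$.

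*Proof.* For achievability, distill and then form. A network preserves the operator order and does not increase $d$. Converting $n$ uses into $k$ uses with error $\varepsilon$ therefore forces
$$D_\infty^{\varepsilon+\varepsilon'}[\mathcal M^{(k)}\|\mathcal T^{(k)}]\le D_\infty^{\varepsilon'}[\mathcal N^{(n)}\|\mathcal T^{(n)}]$$
for $0<\varepsilon'<1-\varepsilon$. Apply Theorem 2 to both sides. ∎

*Second-order cost.*— Let $\mathcal N^c$ be a complementary channel. For an input state $\tau$ with purification $\psi_{RA'}$, put
$$\varphi(\tau)=D(\mathcal N(\psi)\|\psi_R\otimes\gamma)=S(\tau)-S(\mathcal N^c(\tau))-\operatorname{tr}[\mathcal N(\tau)\ln\gamma].$$
This function is concave, with maximum $D$. We call $\mathcal N$ *regular* if $\varphi$ has a unique maximizer $\rho$ and $\rho$ has full rank. We then set $v=\mathrm V(\mathcal N(\psi)\|\psi_R\otimes\gamma)$, with $\psi$ purifying $\rho$.

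**Lemma 4.** Every channel that is injective as a linear map is regular. In particular, regular channels include an open dense subset of the square channels.

**Theorem 3 (Gaussian formation cost).** For every regular channel and every $\varepsilon\in(0,1)$,
$$\mathrm{Cost}^\varepsilon_{\rm ad}(\mathcal N^{(n)})=\frac n2D+\frac{\sqrt{nv}}2\,\Phi^{-1}(1-\varepsilon^2)+o(\sqrt n).$$

Both statements are proved in the Appendix. The converse in Theorem 3 uses only product inputs, so it also bounds parallel formation. For regular channels, causality therefore costs nothing at order $\sqrt n$.

### A. Remarks on scope and sharpness

Theorem 1 assumes nothing about $P$. For any sequence of processes with memory, it identifies the vanishing-error formation rate with the strong-converse distillation rate. It also applies to references other than $\mathcal T$.

**Corollary 2 (Causal equipartition).** If $\mathcal G$ satisfies (3), then for every channel $\mathcal N$ and every $\varepsilon\in(0,1)$,
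$$\lim_{n\to\infty}\frac1nD_\infty^\varepsilon[\mathcal N^{(n)}\|\mathcal G^{(n)}]=\lim_{n\to\infty}\frac1nD[\mathcal N^{\otimes n}\|\mathcal G^{\otimes n}].$$

*Proof.* For any two finite-dimensional channels and any $\delta\in(0,1)$, the adaptive quantity $\frac1nD_H^\delta[\mathcal N^{(n)}\|\mathcal G^{(n)}]$ converges to the right side [5,6]. Insert this into (5). ∎

This evaluates the approximate sequential cost of [4] for every reference with a full-rank Choi operator, and for every partial thermalization $(1-p)\mathcal M+p\mathcal T$ with $p>0$. Some condition on $\mathcal G$ is necessary, since equipartition can fail already in parallel [8].

**Proposition 2.**

(a) There is a qutrit channel such that, for every $\varepsilon\in(0,1)$, adaptive formation costs more than parallel formation by at least a positive constant times $\sqrt n$, for large $n$.

(b) The power $\varepsilon^4$ in (5) is optimal. For every $\varepsilon\in(0,1/20]$ there is a two-step qubit process $P$ such that, for $\gamma=\operatorname{diag}(1-\nu,\nu)$ and $\nu\to0$,
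$$D_\infty^\varepsilon[P\|\mathcal T^{(2)}]\ge2\ln\tfrac1\nu-O(1),\qquad D_H^{1-4(10\varepsilon)^4}[P\|\mathcal T^{(2)}]\le\ln\tfrac1\nu+O(1).$$

By part (b), the second-order term cannot be read off from a general one-shot comparison with testing. Theorem 3 needs a separate construction.

## V. Discussion

The free energy of a channel is also its formation price under real-time adaptive use. This fixes the fourth rate defined in [1], and for generic channels the next-order term is fixed as well.

We have not determined the exact error exponent of adaptive formation, the $\sqrt n$ coefficient for non-regular channels, or whether the $\ln n$ in (5) is needed. Our protocols use general Gibbs-preserving networks. The question raised in [1] about networks built from thermal operations is not addressed here.

## Appendix: Detailed Proofs

### 1. Two Rényi bounds

For $\alpha>1$, put $r=\frac{\alpha-1}{2\alpha}$ and $Q_\alpha(X\|\sigma)=\operatorname{tr}(\sigma^{-r}X\sigma^{-r})^\alpha$. For a completely positive map $\mathcal E$, let
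$$Q_\alpha[\mathcal E]=\max_\psi Q_\alpha(\mathcal E(\psi_{RA'})\|\psi_R\otimes\gamma).$$
By data processing, pure states with $|R|=|A'|$ suffice. This quantity is continuous in $\mathcal E$ and invariant under input unitaries. The following bound is due to Cooney, Mosonyi and Wilde [2]. We include a proof because we also need it without trace preservation.

**Lemma 5.** Let $\mathcal E_1,\dots,\mathcal E_n$ be completely positive. For any test $\Theta$, the numbers $p=\operatorname{tr}\Theta\bigotimes_k\Gamma^{\mathcal E_k}$ and $q=\operatorname{tr}\Theta\mathcal T^{(n)}$ satisfy $p^\alpha q^{1-\alpha}\le\prod_kQ_\alpha[\mathcal E_k]$.

*Proof.* Let $X_{RA'}$ and $\sigma_{RA'}$ be the operators held before one step, under the two hypotheses. Put $Y=\sigma_R^{-r}X\sigma_R^{-r}$ and
$$\psi=Y_R^{(\alpha-1)/2}\,Y\,Y_R^{(\alpha-1)/2}/\operatorname{tr}Y_R^\alpha.$$
Then $\psi$ is a state, and $\psi_R^{-r}\psi\psi_R^{-r}=Y/(\operatorname{tr}Y_R^\alpha)^{1/\alpha}$. Hence
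$$Q_\alpha(\mathcal E(X)\|\sigma_R\otimes\gamma)=Q_\alpha(X_R\|\sigma_R)\,Q_\alpha(\mathcal E(\psi)\|\psi_R\otimes\gamma)\le Q_\alpha(X\|\sigma)\,Q_\alpha[\mathcal E].$$
Iterate, using data processing for the strategy's operations and its final measurement. ∎

**Lemma 6** (cf. [15]). If two states satisfy $\rho\le\Lambda\sigma$ and $0<s\le\frac12$, then $D_{1+s}(\rho\|\sigma)\le D(\rho\|\sigma)+2(1+\Lambda)s$.

*Proof.* Take eigenpairs $(\rho_i,u_i)$ of $\rho$ and $(\sigma_j,w_j)$ of $\sigma$. Let $Z=\ln(\rho_i/\sigma_j)$ with probability $\rho_i|\langle u_i|w_j\rangle|^2$. Then $\mathbb EZ=D(\rho\|\sigma)$ and $\mathbb Ee^{|Z|}\le\operatorname{tr}\rho^2\sigma^{-1}+1\le\Lambda+1$. The Araki–Lieb–Thirring inequality gives $Q_{1+s}(\rho\|\sigma)\le\mathbb Ee^{sZ}$. Now use $e^{sZ}\le1+sZ+2s^2e^{|Z|}$ and $\ln(1+x)\le x$. ∎

The constant $\Lambda=e^{D_\infty[\mathcal N\|\mathcal T]}$ works for all channel inputs at once.

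### 2. Proof of Lemma 4

Let $V$ be a Stinespring isometry of $\mathcal N$. Suppose a maximizer $\rho$ has support projection $\Pi\ne\mathbb 1$. Let $Q$ project onto the support of $\mathcal N^c(\rho)$, and let $\tau$ be the normalization of $\mathbb 1-\Pi$. Expanding the two entropies gives
$$\varphi((1-x)\rho+x\tau)-\varphi(\rho)=x\ln\tfrac1x\,\operatorname{tr}[Q\,\mathcal N^c(\tau)]+O(x).$$
Maximality forces $QV(\mathbb 1-\Pi)=0$, whereas $QV\Pi=V\Pi$. Therefore $\mathcal N(\Pi X(\mathbb 1-\Pi))=0$ for all $X$, contradicting injectivity. So every maximizer has full rank.

If there were two maximizers, concavity would make $\varphi$ constant between them. Since $\varphi$ is real analytic on full-rank states, it would stay constant along their line up to the boundary. This would give a rank-deficient maximizer.

Injectivity is an open condition. For square $\mathcal N$, the channel $(1-p)\mathcal N+p\,\mathrm{id}$ is injective for all but finitely many $p$. ∎

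### 3. Proof of Theorem 3

By Lemma 3, we must expand $D_\infty^\varepsilon[\mathcal N^{(n)}\|\mathcal T^{(n)}]$. The lower bound follows from (5) and (7) by letting $\delta\uparrow1-\varepsilon^2$. For the upper bound, we construct a process close enough to $\mathcal N^{(n)}$ whose likelihood ratio is cut off, and then apply Theorem 1 to it with a very small error.

Here we regard amplitudes as operators $W:A'^n\to A^nE$. Let $\Gamma^W$ be the Choi operator of $X\mapsto\operatorname{tr}_EWXW^\dagger$. Put $\|W\|_\Theta^2=\operatorname{tr}\Theta\Gamma^W$, and let $\|W\|_T^2$ be the least $\lambda$ with $\Gamma^W\le\lambda\mathcal T^{(n)}$. Then
$$\|W\|_\Theta\le\min\big\{\|W\|_\Omega,\ \|W\|_T\sqrt{\operatorname{tr}\Theta\mathcal T^{(n)}}\big\}.$$
The norms $\|\cdot\|_\Omega$ and $\|\cdot\|_T$ do not increase under contractions on $E$. They are invariant under product unitaries on the inputs, and under product unitaries on the outputs that commute with $\gamma$. We write Fourier transforms as $h(x)=\int\hat h(t)e^{itx}dt$.

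*Step 1: the log-likelihood generator.*— Let $V$ be a minimal Stinespring isometry, so that $\sigma=\mathcal N^c(\rho)$ has full rank. Put $\ell=\ln\sigma-\ln\gamma$ on $AE$, and define
$$L(X)=\ell X-X(\ln\rho+D),\qquad K=L(V),\qquad B=K^\dagger K=\sum_bb\,\Pi_b.$$
Stationarity of $\varphi$ at $\rho$ reads $V^\dagger\ell V=\ln\rho+D$. Since $\ell V=K+V(\ln\rho+D)$, it follows that
$$V^\dagger K=0,\qquad V^\dagger L(K)=B.\tag{8}$$
On the purified output of the optimal input, $\ln\sigma$ acts as $\ln\mathcal N(\psi)$, and right multiplication by $\ln\rho$ acts as $\ln\psi_R$. Thus $\operatorname{tr}\rho B=v$.

For one step, $\|X\|_T^2=\|\operatorname{tr}_A[\gamma^{-1/2}XX^\dagger\gamma^{-1/2}]\|_\infty$. Since $e^{-L/2}V=e^{D/2}(\gamma^{1/2}\otimes\sigma^{-1/2})V\rho^{1/2}$, we obtain
$$\|e^{-L/2}V\|_T^2=e^D.\tag{9}$$
If $v=0$, then $K=0$, and (9) gives $\mathcal N^{(n)}\le e^{nD}\mathcal T^{(n)}$. Assume from now on that $v>0$.

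Fix $a$ with $\Phi(a/\sqrt v)>1-\varepsilon^2$. Let $\xi_u$ be a standard Brownian motion. Choose $\varepsilon'\in(0,\varepsilon)$ and a smooth $f:\mathbb R\to[0,1]$, compactly supported in $(-\infty,a)$, with
$$\mathbb Ef(\xi_v)>1-(\varepsilon-\varepsilon')^2.\tag{10}$$
Let $L_n$ be the sum of $L$ over the $n$ steps. The operators $V_t=e^{itL/\sqrt n}V$ are isometries. Define
$$W_0=f(L_n/\sqrt n)V^{\otimes n}=\int\hat f(t)\,V_t^{\otimes n}dt.$$
The map $L_n$ has polynomially many eigenvalues. Its spectral projections are limits of averages of $e^{itL_n}$ with phases, so they contract $\|\cdot\|_T$. Write $W_0=f(L_n/\sqrt n)e^{L_n/2}(e^{-L/2}V)^{\otimes n}$. Then (9) gives
$$\|W_0\|_T\le\operatorname{poly}(n)\,e^{(nD+a\sqrt n)/2}.\tag{11}$$

*Step 2: a causal simulator.*— The amplitude $W_0$ is not causal, because the accumulated variance depends on the inputs. We deal with this by a coherent version of the classical time change that turns a martingale into a Brownian motion.

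The simulator's memory is the space $\mathfrak F$ of square-integrable functions of the Brownian path. By independence of increments, $\mathfrak F\cong\mathfrak F_u\otimes\mathfrak F$ for every $u$. Here $\mathfrak F_u$ depends on the path up to time $u$, and the second factor depends on the later increments.

In each step, coherently on the input subspace $\Pi_b$, the simulator splits off $\mathfrak F_{b/n}$ and keeps the second factor as its new memory. For $x$ in this subspace, it maps
$$1\otimes x\mapsto Vx,\qquad\frac{\xi_{b/n}}{\sqrt{b/n}}\otimes x\mapsto\frac{Kx}{\sqrt b}.$$
The second rule is absent for $b=0$. The orthogonal complement is mapped isometrically to a fixed output state and a new direct summand of the environment, a different one for each $b$. By (8) and $K^\dagger K=B$, the whole step is an isometry.

Let $U(\chi)$ be the $n$-step amplitude for initial memory $\chi$, with the final memory counted as environment. It is linear in $\chi$. Under every strategy, the outputs of $U(\chi)$ and $U(\chi')$ have inner product $\langle\chi|\chi'\rangle$. Also, $U(1)=V^{\otimes n}\otimes1$.

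For small $\delta\in(0,\min\{v,1\})$, take
$$\chi=f(\xi_{v+\delta})=\int\hat f(t)\chi_t\,dt,\qquad\chi_t=e^{it\xi_{v+\delta}}.$$
Then $P'=\Gamma^{U(\chi)}/\|\chi\|^2$ is a process. Under every strategy, its fidelity with $\mathcal N^{(n)}$ is at least $(\mathbb E\chi)^2/\mathbb E\chi^2\ge\mathbb E\chi$. By (10), for all sufficiently small $\delta$,
$$d(\mathcal N^{(n)},P')\le\varepsilon-\varepsilon'.\tag{12}$$

Start the memory in $\chi_t$. While the consumed time is at most $v+\delta$, each step applies the isometry
$$V_t'=\Big(V+\frac{it}{\sqrt n}K\Big)e^{-t^2B/2n}+J_t,$$
where $J_t$ maps into the new summands and has norm $O(t^2/n)$.

Fix $t$. We have $V_t'-V_t=O(1/n)$. By (8), both $V^\dagger V_t$ and $V^\dagger V'_t$ equal $\mathbb 1-t^2B/2n+O(n^{-3/2})$. Hence $V_t^\dagger V_t'=\mathbb 1+O(n^{-3/2})$. Under any strategy, each step changes the inner product of the two outputs by $O(n^{-3/2})$. Therefore
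$$\|V_t'^{\otimes n}-V_t^{\otimes n}\|_\Omega\to0.\tag{13}$$

*Step 3: typical variance.*— The total consumed time is the input operator $y=\frac1n\sum_kB_k$. Since $e^{iuy}$ is a product unitary, right multiplication by $h(y)$ increases $\|\cdot\|_\Omega$ and $\|\cdot\|_T$ by at most a factor $\|\hat h\|_1$.

Fix a smooth $g_0:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $g=g_0((y-v)/\delta)$. Let $\Pi_{\rm vac}$ project the final memory onto the constant function, and let $\chi_t^-=e^{it\xi_{v-\delta}}$.

On the support of $g$, the memory $\chi_t^-$ is consumed entirely. On the same support, $\chi_t$ leaves the remainder $e^{it\xi_{v+\delta-y}}$. Consequently
$$U(\chi_t)g-V_t'^{\otimes n}g=(\mathbb 1-\Pi_{\rm vac})\,U(\chi_t-\chi_t^-)\,g+V_t'^{\otimes n}g\,\big(e^{-t^2(v+\delta-y)/2}-1\big).$$
The first term has $\Omega$-norm at most $\|\hat g_0\|_1|t|\sqrt{2\delta}$. In the variable $(y-v)/\delta$, the multiplier in the second term is supported in $[-1,1]$ and has $C^2$-norm $O(t^2\delta+t^4\delta^2)$. Its Fourier transform obeys the same bound in $L^1$.

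Integrate against $\hat f$, using (13) and dominated convergence. This gives
$$\|U(\chi)g-W_0g\|_\Omega\le C\sqrt\delta+o(1),\tag{14}$$
where $C$ depends only on $f$ and $g_0$.

*Step 4: atypical variance.*— Fix $a'>a$. We show that, uniformly over tests with $q=\operatorname{tr}\Theta\mathcal T^{(n)}\le e^{-nD-a'\sqrt n}$,
$$\|U(\chi)(\mathbb 1-g)\|_\Theta\to0.\tag{15}$$
Frequencies $|t|>n^{1/4}$ contribute $o(1)$, so let $|t|\le n^{1/4}$.

Classify the eigenvalue sequences $(b_1,\dots,b_n)$ by the step $k$ at which the consumed time first exceeds $v+\delta$, if there is one. Refine this by $b_k$ and by the empirical distributions before and after step $k$. There are polynomially many classes, and $y$ is constant on each.

Up to a coefficient in $[0,1]$ and a unit vector in the final memory, each class contributes a term $(X_1\otimes\dots\otimes X_n)\Pi$ to $U(\chi_t)(\mathbb 1-g)$. These terms have three properties:

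- The projection $\Pi$ onto the class is an average of product unitaries with phases.
- Only classes with $|y-v|\ge\delta/2$ contribute.
- The $X_j$ are isometries, and $X_j\in\{V_t',V\}$ for $j\neq k$. Hence $\|X_j-V\|=O(n^{-1/4})$ for $j\neq k$.

Let $\tilde B=B-v$, $\alpha=1+s$ and $\theta=\pm sc$, where $s,c>0$ and the sign is that of $y-v$. Then
$$\Big(\bigotimes_jX_j\Big)\Pi=e^{-\theta n(y-v)/2}\Big(\bigotimes_jX_je^{\theta\tilde B/2}\Big)\Pi.$$
Let $Q_j$ be the value of $Q_\alpha$ for the map with amplitude $X_je^{\theta\tilde B/2}$. The triangle inequality and Lemma 5 give
$$\Big\|\Big(\bigotimes_jX_j\Big)\Pi\Big\|_\Theta^2\le e^{-nsc\delta/2}\Big(q^s\prod_jQ_j\Big)^{1/\alpha}.\tag{16}$$

We first bound $Q_j$ when $X_j=V$. For a pure input $\psi$, write $e^{\theta\tilde B/2}\psi e^{\theta\tilde B/2}=z\psi'$, where $\psi'$ is a state with marginal $\tau$ on $A'$. Then
$$\psi_R'\le e^{2|\theta|\|\tilde B\|}\psi_R,\qquad\ln z=\theta\operatorname{tr}\tau\tilde B+O(\theta^2).$$
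The function $Q_\alpha$ decreases in its second argument. Together with Lemma 6, this gives, for fixed $c$,
$$\ln Q_j\le s\max_\tau\{\varphi(\tau)\pm c\operatorname{tr}\tau\tilde B\}+O(s^2).$$
The maximizer $\rho$ of $\varphi$ is unique and satisfies $\operatorname{tr}\rho\tilde B=0$. The maximum above is therefore $D+o(c)$ as $c\to0$.

Choose $c$ so that this maximum is at most $D+c\delta/8$, and then choose $s$ small. By continuity of $Q_\alpha$, for large $n$ we have $\ln Q_j\le s(D+c\delta/4)$ for all $j\ne k$, while $Q_k$ is bounded. The right side of (16) is then at most $e^{-nsc\delta/4+O(\sqrt n)}$. Summing over classes and integrating over $t$ proves (15).

*Step 5: conclusion.*— By (11), every test in Step 4 satisfies $\|W_0g\|_\Theta\to0$, uniformly. By (14) and (15), such a test accepts $P'$ with probability at most $C^2\delta/\|\chi\|^2+o(1)$.

Since $\|\chi\|^2$ stays bounded away from zero as $\delta\to0$, we can fix $\delta$ so that this probability is below $\varepsilon'^4/25$ for large $n$. Theorem 1, applied to $P'$, gives
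$$D_\infty^{\varepsilon'}[P'\|\mathcal T^{(n)}]\le nD+a'\sqrt n+\ln n.$$
By (12) and the triangle inequality, the same bound holds for $D_\infty^\varepsilon[\mathcal N^{(n)}\|\mathcal T^{(n)}]$. Let $a$ and $a'$ decrease to $\sqrt v\,\Phi^{-1}(1-\varepsilon^2)$. ∎

### 4. Proof of Proposition 2

(a) We adapt the timid/bold idea of [16]. Let $\gamma=\mathbb 1/3$, and let the channel measure its input in the standard basis. On outcome $0$ it outputs the distribution $(\frac12,\frac12,0)$. Otherwise it outputs $(1-2u,u,u)$, with $u\in(0,\frac13)$ chosen to give entropy $\ln2$.

Then $D=\ln\frac32$. If $k$ of the inputs are nonzero, the log-likelihood ratio is $nD+S_k$. Here $S_k$ is a centered random walk whose steps have variance $w>0$.

For parallel formation, take $a>\sqrt w\max\{0,\Phi^{-1}(1-\varepsilon^2)\}$. By the central limit theorem, $\Pr[S_k\le a\sqrt n]\ge1-\varepsilon^2$ for all $k\le n$ once $n$ is large. Measure all inputs, and output the distribution conditioned on this event. The resulting channel is $\varepsilon$-close to $\mathcal N^{\otimes n}$, and its max-relative entropy is at most $nD+a\sqrt n+O(1)$.

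For adaptive formation, take $0<a<\sqrt w\,\Phi^{-1}(1-\varepsilon^2/2)$. Use input $1$ until the walk reaches $a\sqrt n$, and input $0$ afterwards. Accept if the final log-likelihood ratio is at least $nD+a\sqrt n$. This test accepts $\mathcal T^{(n)}$ with probability at most $e^{-nD-a\sqrt n}$. By Donsker's theorem and the reflection principle, it accepts $\mathcal N^{(n)}$ with probability tending to $2-2\Phi(a/\sqrt w)>\varepsilon^2$. Hence (5) gives $D_\infty^\varepsilon\ge nD+a\sqrt n-O(1)$.

The claim follows because $\Phi^{-1}(1-\varepsilon^2/2)>\max\{0,\Phi^{-1}(1-\varepsilon^2)\}$.

(b) Put $c=10\varepsilon\le\frac12$ and $s=\sqrt{1-c^2}$. The process discards its first input and measures its second, with outcome $x$. Its two outputs are jointly in the state
$$|v_0\rangle=s|01\rangle+sc|10\rangle+c^2|11\rangle\quad\text{or}\quad|v_1\rangle=sc|00\rangle+s^2|01\rangle+c|10\rangle,$$
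according to $x$. These states have the same first marginal, so (1) holds.

Deleting the term $c^2|11\rangle$ changes the amplitude by at most $c^2$ in $\|\cdot\|_\Omega$. For $\nu\le\frac12$, what remains is dominated by $(2/\nu)\mathcal T^{(2)}$. Every test therefore obeys $\sqrt p\le\sqrt{2q/\nu}+c^2$. If $p\ge4c^4$, then $q\ge\nu c^4/2$, which is the testing bound.

Suppose the bound on $D_\infty^\varepsilon$ fails. By compactness, there is then a process within distance $\varepsilon$ of $P$ that never outputs $|11\rangle$. Fix its first input. Its outputs for $x=0,1$ have purifications within distance $t=\sqrt2\,\varepsilon$ of $|v_x\rangle|e_x\rangle$, for some unit vectors $e_x$.

The $|11\rangle$ components vanish. The off-diagonal entry of the first marginal is therefore the inner product of the $|00\rangle$ and $|10\rangle$ components. Its modulus is at most $(c+t)t$ for $x=0$, and at least $sc^2-2ct-t^2$ for $x=1$. Causality makes the two entries equal, so
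$$sc^2\le3ct+2t^2<c^2/2.$$
This contradicts $s\ge\sqrt3/2$. ∎
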